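\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Kb}{\overline{K}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ordinarity of Dwork Motives via Frobenius Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an integer $N\geq 2$, a prime $p\nmid N$, and a finite extension $F$ of $\Q_p$ with a primitive $N$-th root of unity $\zeta_N\in F$. We give a short proof of a theorem of Qian \cite{Q1} on Dwork motives, whose definition we now recall.

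Over $T_0=\Spec \Z[1/N,\zeta_N][s,(s^N-1)^{-1}]$, the equation
\[
X_1^N+\cdots+X_N^N=NsX_1\cdots X_N
\]
cuts out a smooth family $\pi\colon Z\to T_0$ of hypersurfaces in $\mathbb{P}^{N-1}$. Scaling the coordinates gives an action of the abelian group
\[
H_0=\{(\xi_1,\ldots,\xi_N)\in\mu_N^N : \xi_1\cdots\xi_N=1\}/\mu_N
\]
on each fibre $Z_s$. Let $\chi\colon H_0\to\mu_N$ be any character. A character used as a superscript denotes the corresponding eigenspace. For a prime $\lambda\mid p$ of $\Z[\zeta_N]$, a finite extension $K/F$ and a point $s\in T_0(K)$, put
\[
V_{\lambda,s}=H^{N-2}(Z_{s,\Kb},\Z[\zeta_N]_\lambda)^{\chi}.
\]
We extend scalars to $\Qpb$ and regard this as a representation of $G_K$. Its dimension $n$ does not depend on $s$.

The embedding $\zeta_N\mapsto e^{2\pi i/N}$ turns $Z$ into a family over $T_0(\C)=\C\setminus\mu_N$. A loop $\gamma_\infty$ around $s=\infty$ then acts on the Betti cohomology of a fibre, commuting with $H_0$.

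\begin{theorem}[{\cite[Theorem 1.1]{Q1}}]\label{mt}
Suppose that, for each $\sigma\in\Gal(\Q(\zeta_N)/\Q)$, the loop $\gamma_\infty$ acts on $H^{N-2}(Z_s(\C),\Z[\zeta_N])^{\sigma\chi}$ with minimal polynomial $(X-1)^n$. Let $K/F$ be a finite extension with normalized valuation $v$, and let $t\in K^\times$ satisfy $v(t)>0$. Then the representation $V_{\lambda,t^{-1}}$ of $G_K$ is regular ordinary.
\end{theorem}

\begin{remark}\label{emb}
Changing the embedding of $\Z[\zeta_N]$ into $\C$, either on the base or on the coefficients, replaces $\chi$ by some $\sigma\chi$. So the hypothesis says that, for all such choices, $\gamma_\infty$ is unipotent with a single Jordan block on $H^{N-2}(Z_s(\C),\C)^\chi$. It fails for $N=2$, where $n=2$ and $\gamma_\infty$ has finite order. We may therefore assume $N\geq3$, and also $n\geq 1$.
\end{remark}

The theorem supplies the ordinarity needed in Qian's proof of potential automorphy for $GL_n$ \cite{Q2}. The argument of \cite{Q1} computes the monodromy operator of $p$-adic Hodge theory. To do so it builds an equivariant semistable model by explicit blowups and toroidal subdivisions, and then follows that operator through log crystalline, algebraic log de Rham and analytic log de Rham cohomology.

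Our observation is that this operator need not be computed. Ordinarity follows once the Newton and Hodge polygons coincide. The Newton polygon depends only on traces of Frobenius, so it can be read off from $\ell$-adic cohomology for $\ell\neq p$. The Hodge polygon can be read off over $\C$. In both places a single Jordan block forces the slopes to increase in steps of exactly $1$. As the two polygons have the same endpoints, they are equal.

We now state the two results that make this precise. They are proved in Sections \ref{sfrob} and \ref{shodge}, and combined in Section \ref{sproof}. From here on the hypotheses of Theorem \ref{mt} are in force, and we write
\[
Y=Z_{t^{-1}},\qquad V=V_{\lambda,t^{-1}}=H^{N-2}(Y_{\Kb},\Qpb)^\chi .
\]
The residue field of $K$ has $q=p^f$ elements, and $\Phi$ is a lift of geometric Frobenius to the Weil group $W_K$. We fix a prime $\ell\neq p$ and field isomorphisms $\Qlb\cong\Qpb\cong\C$, by which we identify traces and characters with values in these fields.

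\subsection{Frobenius Eigenvalues}

The $p$-adic cohomology of a smooth proper variety over $K$ is de Rham \cite{Fa}, hence potentially semistable \cite{Be}. Let $r$ be a potentially semistable representation of $G_K$, defined over a finite extension $M\subset\Qpb$ of $\Q_p$. Choose a finite Galois extension $L/K$ over which $r$ is semistable, and let $L_0$ be the maximal subfield of $L$ unramified over $\Q_p$. Then
\[
D(r)=(r\otimes_{\Q_p}B_{\mathrm{st}})^{G_L}
\]
is a filtered $(\varphi,\mathcal{N},\Gal(L/K))$-module, free of rank $\dim r$ over $L_0\otimes_{\Q_p}M$. If $w\in W_K$ lifts the $m$-th power of geometric Frobenius, let it act on $D(r)$ by the linear operator $w\varphi^{fm}$. Extending scalars along an $M$-algebra map $L_0\otimes M\to\Qpb$ gives Fontaine's representation $\WD(r)$ of $W_K$. Up to isomorphism it is independent of all choices. The functor $\WD$ commutes with direct sums, tensor products and restriction to open subgroups, and it sends a character of finite order to its restriction to $W_K$. See \cite[\S1]{TY}.

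\begin{theorem}\label{frob}
There is an $\alpha\in\Qpb^\times$ such that the eigenvalues of $\Phi$ on $\WD(V)$ are $\alpha,q\alpha,\ldots,q^{n-1}\alpha$.
\end{theorem}

The $\ell$-adic analogue is familiar from the work of Harris, Shepherd-Barron and Taylor on the Dwork family \cite[\S1]{HSBT}, and we include a proof for general $\chi$. Passing from $\ell$ to $p$ by comparing traces is a method of Saito \cite{Sa}; see also \cite{TY}. We use the general trace identity of Ochiai \cite{Oc}, stated as Theorem \ref{ochiai} below. That identity rests on de Jong's alterations and on Tsuji's comparison theorem \cite{Ts}, the latter of which is also used in \cite{Q1}. It concerns one variety at a time, and says nothing about monodromy operators or filtrations.

\subsection{Hodge--Tate Weights}

For $\tau\colon K\hookrightarrow\Qpb$, the \emph{$\tau$-weights} of $r$ are the jumps of the filtration on $(r\otimes_{\tau,K}B_{\mathrm{dR}})^{G_K}$, counted with multiplicity. Thus the cyclotomic character has weight $-1$.

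\begin{definition}
A potentially semistable representation $r$ of dimension $n$ is \emph{regular ordinary} if it has a full flag of subrepresentations $0=r_0\subset r_1\subset\cdots\subset r_n=r$ such that, for every $\tau$, the $\tau$-weight of $r_k/r_{k-1}$ strictly increases with $k$.
\end{definition}

A potentially semistable character with weights $(h_\tau)_\tau$ agrees on an open subgroup of inertia with $\prod_\tau(\tau\circ\mathrm{Art}_K^{-1})^{-h_\tau}$. So this is the condition in \cite[Theorem 6.1.2]{ACC}, which is the one adopted in \cite{Q1,Q2}.

\begin{theorem}\label{hodge}
For every $\tau\colon K\hookrightarrow\Qpb$ there is an integer $h_\tau$ such that the $\tau$-weights of $V$ are $h_\tau,h_\tau+1,\ldots,h_\tau+n-1$.
\end{theorem}

This is an equivariant form of the classical bound on the size of a Jordan block of local monodromy in terms of Hodge numbers \cite[\S6]{Sch}.

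\section{Computation of Frobenius Eigenvalues}\label{sfrob}

We first treat the $\ell$-adic representation $V^{(\ell)}=H^{N-2}(Y_{\Kb},\Qlb)^\chi$.

\begin{lemma}\label{ladic}
There is an $\alpha\in\Qlb^\times$ such that the eigenvalues of $\Phi$ on $V^{(\ell)}$ are $\alpha,q\alpha,\ldots,q^{n-1}\alpha$.
\end{lemma}

\begin{proof}
Let $\breve K$ be the completed maximal unramified extension of $K$, so that $G_{\breve K}$ is the inertia group $I_K$. Put $A=\mathcal{O}_{\breve K}[[u]]$ and $S=\Spec A[1/u]$. Since $N$ and $1-u^N$ are units of $A$, setting $s=u^{-1}$ defines a morphism $S\to T_0$. Pull $\pi$ back to $S$. By smooth and proper base change, $\mathcal{F}=(R^{N-2}\pi_*\Qlb)^\chi$ is a lisse sheaf on $S$ whose stalks are the $\chi$-parts of the cohomology of the fibres.

The ring $A$ is a strictly henselian regular local ring, and $u$ is part of a regular system of parameters. In this situation Abhyankar's lemma \cite[Exp.~XIII, 5.3]{SGA1} says that every connected finite \'etale cover of $S$ which is tame at the generic point of the divisor $u=0$ is obtained by adjoining $u^{1/m}$ for some $m$ prime to $p$. That generic point has residue field $\breve K$, of characteristic $0$, so tameness is automatic. Hence
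\[
\pi_1(S)=\varprojlim_{p\nmid m}\mu_m,
\]
through the action on the roots $u^{1/m}$. This group is abelian, so base points can be ignored. We restrict $\mathcal{F}$ to two points of $S$.

The first is $\Spec\C((u))\to S$, given by any field embedding $\breve K\hookrightarrow\C$. The absolute Galois group of $\C((u))$ is topologically generated by the loop around $u=0$. By the comparison of \'etale and topological monodromy \cite[Exp.~XIV]{SGA7}, the image $\gamma\in\pi_1(S)$ of this loop acts on $\mathcal{F}$ as $\gamma_\infty$ does on Betti cohomology. By Remark \ref{emb}, it is unipotent with a single Jordan block.

The second is $\Spec\breve K\to S$, given by $u\mapsto t$, which makes sense because $v(t)>0$. The stalk there is $V^{(\ell)}|_{I_K}$. Units of $\mathcal{O}_{\breve K}$ are $m$-th powers for $p\nmid m$, so $I_K\to\pi_1(S)$ is the $v(t)$-th power of the tame character $I_K\twoheadrightarrow\varprojlim\mu_m$. Thus wild inertia acts trivially on $V^{(\ell)}$, and some $g\in I_K$ acts as $U=\gamma^{v(t)}$. This operator is again unipotent with a single Jordan block.

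Modulo wild inertia we have $\Phi^{-1}g\Phi=g^q$. So $\nu=\log U$ satisfies $\nu\Phi=q\Phi\nu$. Therefore $\Phi$ preserves the full flag $(\ker\nu^i)_i$, and acts on the line $\ker\nu^i/\ker\nu^{i-1}$ by a scalar $\alpha_i$. For $1\leq i<n$ the map $\nu$ takes the $(i+1)$-th line isomorphically to the $i$-th, whence $\alpha_{i+1}=q\alpha_i$.
\end{proof}

The following is \cite[Theorem D]{Oc}, in the notation of \cite[\S1]{TY}.

\begin{theorem}[Ochiai]\label{ochiai}
Let $Y'$ be a smooth proper variety over a finite extension $K'$ of $\Q_p$, and let $w\in W_{K'}$ lift a nonnegative power of geometric Frobenius. Then
\[
\sum_i(-1)^i\tr\bigl(w\mid H^i(Y'_{\overline{K'}},\Qlb)\bigr)
=\sum_i(-1)^i\tr\bigl(w\mid \WD(H^i(Y'_{\overline{K'}},\Qpb))\bigr),
\]
both sides being rational numbers.
\end{theorem}

This identity involves no group action. To isolate the $\chi$-part we use a standard device, found for instance in \cite[proof of Proposition 3.3]{DL}: Frobenius composed with an automorphism of finite order is the Frobenius of a twisted form.

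\begin{proof}[Proof of Theorem \ref{frob}]
By Lemma \ref{ladic} and Newton's identities, it is enough to prove that for every $m\geq1$,
\begin{equation}\label{traces}
\tr(\Phi^m\mid V^{(\ell)})=\tr(\Phi^m\mid\WD(V)).
\end{equation}
Fix $m$. For each character $\eta$ of $H_0$, put
\begin{align*}
e_\ell(\eta)&=\sum_i(-1)^i\tr\bigl(\Phi^m\mid H^i(Y_{\Kb},\Qlb)^\eta\bigr),\\
e_p(\eta)&=\sum_i(-1)^i\tr\bigl(\Phi^m\mid \WD(H^i(Y_{\Kb},\Qpb)^\eta)\bigr).
\end{align*}
Let $K'/K$ be the unramified extension of degree $m$, so that $\Phi^m$ is a geometric Frobenius for $K'$. Given $\xi\in H_0$, let $c\colon G_{K'}\to H_0$ be the unramified homomorphism with $c(\Phi^m)=\xi$. The variety $Y$ is projective, and $H_0$ acts on it by automorphisms defined over $K$. So Galois descent gives a smooth projective variety $Y'$ over $K'$, the twist of $Y$ by $c$, with $Y'_{\Kb}=Y_{\Kb}$ and with $g\in G_{K'}$ acting on the cohomology of $Y'$ as $g\,c(g)$ acts on that of $Y$. In other words, for $\Lambda=\Qlb$ and for $\Lambda=\Qpb$,
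\[
H^i(Y'_{\Kb},\Lambda)\cong\bigoplus_\eta H^i(Y_{\Kb},\Lambda)^\eta\otimes(\eta\circ c)
\]
as representations of $G_{K'}$. Each $\eta\circ c$ has finite order, so twisting by it commutes with $\WD$. Theorem \ref{ochiai} for $Y'$ and $w=\Phi^m$ now reads
\[
\sum_\eta\eta(\xi)\,e_\ell(\eta)=\sum_\eta\eta(\xi)\,e_p(\eta).
\]
As $\xi$ was arbitrary, linear independence of characters gives $e_\ell(\chi)=e_p(\chi)$.

Finally, $Y$ is a smooth hypersurface of dimension $N-2$. In a degree $i\neq N-2$ with $0\leq i\leq 2N-4$, its cohomology is $0$ for odd $i$ and is $\Lambda(-i/2)$ for even $i$. In the latter case it comes from a power of the hyperplane class, which $H_0$ fixes. So such a degree contributes the same amount to $e_\ell(\chi)$ and to $e_p(\chi)$, namely $q^{mi/2}$ if $i$ is even and $\chi$ is trivial, and $0$ otherwise. Cancelling these terms leaves \eqref{traces}.
\end{proof}

\section{Computation of Hodge--Tate Weights}\label{shodge}

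We recall the limit mixed Hodge structure \cite[Theorems 4.9 and 6.16]{Sch}. Take a smooth projective family over a punctured complex disc with coordinate $u$, and let $\mathbf{H}$ be the complex cohomology of a fibre in a fixed degree. The monodromy is quasi-unipotent \cite[Lemma 4.5]{Sch}, so after extracting a root of $u$ it equals $\exp(\nu)$ with $\nu$ nilpotent. Writing $u=e^{2\pi iz}$, we obtain Hodge filtrations $\Fil_z$ on $\mathbf{H}$ with $\Fil_{z+1}=\exp(\nu)\Fil_z$. Schmid's theorem is that
\[
\Fil_\infty=\lim_{\mathrm{Im}\,z\to\infty}\exp(-z\nu)\Fil_z
\]
exists in the flag variety, and that together with the weight filtration of $\nu$ it defines a mixed Hodge structure on which $\nu$ is a morphism of type $(-1,-1)$. Every mixed Hodge structure has a functorial bigrading which splits its Hodge filtration \cite[1.2.11]{De}. In the present case this gives
\begin{equation}\label{split}
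\mathbf{H}=\bigoplus_{a,b}I^{a,b},\qquad
\Fil^j_\infty=\bigoplus_{a\geq j,\ b}I^{a,b},\qquad
\nu I^{a,b}\subset I^{a-1,b-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hodge}]
The de Rham comparison isomorphism \cite{Fa} is functorial, so it gives an isomorphism of filtered spaces
\[
(V\otimes_{\tau,K}B_{\mathrm{dR}})^{G_K}\cong\bigl(H^{N-2}_{\mathrm{dR}}(Y/K)\otimes_{K,\tau}\Qpb\bigr)^\chi .
\]
View $\tau$ as an embedding into $\C$, and use it to form the complex family $Z(\C)\to T_0(\C)$. The $\tau$-weights of $V$ are then the jumps of the Hodge filtration on $H^{N-2}(Z_s(\C),\C)^\chi$ at $s=\tau(t)^{-1}$.

Apply the discussion above to $H^{N-2}$ of this family near $s=\infty$. The group $H_0$ commutes with $\nu$ and preserves each $\Fil_z$. It therefore acts by automorphisms of the limit mixed Hodge structure, and preserves each $I^{a,b}$. In a continuous family of representations of $H_0$ the multiplicity of $\chi$ is locally constant, being the trace of an idempotent. Since $T_0(\C)$ is connected, the jumps that we want are the same for all $s$, and by passage to the limit they equal the jumps of $\Fil_\infty$ on $\mathbf{H}^\chi$.

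On $\mathbf{H}^\chi$ the operator $\nu$ is a nonzero multiple of $\log\gamma_\infty$, so $\nu^{n-1}\neq0$ there by Remark \ref{emb}. Choose $a,b$ and $x\in(I^{a,b})^\chi$ with $\nu^{n-1}x\neq0$. The vectors $\nu^ix\in I^{a-i,b-i}$, for $0\leq i<n$, form a basis of $\mathbf{H}^\chi$. By \eqref{split}, the jumps are $a,a-1,\ldots,a-n+1$.
\end{proof}

\section{Proof of Theorem \ref{mt}}\label{sproof}

It remains to compare the two polygons. The next lemma is a variant of the standard criterion that equality of the Newton and Hodge polygons implies ordinarity; compare \cite[Lemma 2.2]{BLGHT}.

\begin{lemma}\label{crit}
Let $r$ be a potentially semistable representation of $G_K$ of dimension $n$ over $\Qpb$. Suppose that $\Phi$ has eigenvalues $\alpha,q\alpha,\ldots,q^{n-1}\alpha$ on $\WD(r)$, and that for each $\tau$ the $\tau$-weights of $r$ are consecutive integers $h_\tau,\ldots,h_\tau+n-1$. Then $r$ is regular ordinary.
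\end{lemma}

\begin{proof}
Form $D=D(r)$ as in the introduction, with $M$ large enough to contain $\alpha$ and the images of all embeddings of $L$. Let $t_N$ and $t_H$ denote Fontaine's Newton and Hodge numbers divided by $[M:\Q_p]$. The module $D$ is admissible \cite{CF}. Thus $t_H(D)=t_N(D)$; every subobject $D'$, with the induced filtration, satisfies $t_H(D')\leq t_N(D')$; and if equality holds then $D'=D(r')$ for a subrepresentation $r'$ of $r$.

Put $d=[L:K]$. Since $\Phi^d$ is trivial on $L$, it acts on $\WD(r)$ through the $L_0\otimes M$-linear operator $\varphi^{fd}$. The numbers $(q^{i-1}\alpha)^d$ are distinct. Hence $D=E_1\oplus\cdots\oplus E_n$, where the eigenspace $E_i$ of $\varphi^{fd}$ for $(q^{i-1}\alpha)^d$ is free of rank one over $L_0\otimes M$. Each $E_i$ is stable under $\varphi$ and $\Gal(L/K)$. The relation $\mathcal{N}\varphi=p\varphi\mathcal{N}$ gives $\mathcal{N}E_i\subset E_{i-1}$, with $E_0=0$. So $D_k=E_1\oplus\cdots\oplus E_k$ is a subobject of $D$. The slope of $\varphi$ on $E_i$ is $\beta+i-1$, where $\beta=v_p(\alpha)/f$ and $v_p(p)=1$. Therefore
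\begin{equation}\label{newton}
t_N(D_k)=k\beta+\frac{k(k-1)}{2}.
\end{equation}

The filtered module $D\otimes_{L_0}L$ is a product of $n$-dimensional filtered $M$-vector spaces, one for each embedding $L\hookrightarrow M$. A factor whose embedding restricts to $\tau$ on $K$ has jumps $h_\tau,\ldots,h_\tau+n-1$. In this factor $D_k$ gives a $k$-dimensional subspace, whose jumps are $k$ distinct members of that list. The number $t_H(D_k)$ is the sum of these $k$ jumps, averaged over the factors. If $h$ is the average of the $h_\tau$, we get
\begin{equation}\label{hodgeineq}
t_H(D_k)\geq kh+\frac{k(k-1)}{2},
\end{equation}
with equality exactly when $D_k$ has the $k$ smallest jumps in every factor.

For $k=n$ equality holds in \eqref{hodgeineq}, so $t_H(D)=t_N(D)$ gives $h=\beta$. For general $k$, comparing \eqref{newton} and \eqref{hodgeineq} with $t_H(D_k)\leq t_N(D_k)$ now shows that both inequalities are equalities. Hence $D_k=D(r_k)$ for a $k$-dimensional subrepresentation $r_k$ with $\tau$-weights $h_\tau,\ldots,h_\tau+k-1$. The $r_k$ form a full flag, and the $\tau$-weight $h_\tau+k-1$ of $r_k/r_{k-1}$ strictly increases with $k$.
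\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
The representation $V$ is potentially semistable, and Theorems \ref{frob} and \ref{hodge} are the other two hypotheses of Lemma \ref{crit}.
\end{proof}

\begin{remark}
The hypothesis on the weights in Lemma \ref{crit} is needed even when $\mathcal{N}$ is maximally nilpotent. Over $K=\Q_p$, take a basis $e_1,e_2$ with $\varphi e_1=pe_1$, $\varphi e_2=p^2e_2$, $\mathcal{N}e_1=0$ and $\mathcal{N}e_2=e_1$, and the filtration with jumps $0,3$ in which $e_2$ spans $\Fil^3$. This module is admissible, and the corresponding representation is irreducible. So the criterion quoted as \cite[Lemma 4.2]{Q1} should also be read with a hypothesis on the weights, which Theorem \ref{hodge} provides.
\end{remark}

\begin{remark}
On the way to Theorem \ref{mt}, it is shown in \cite{Q1} that $\mathcal{N}$ is maximally nilpotent on $D(V)$. This is not part of the theorem, and the argument above neither uses nor recovers it.
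\end{remark}

\end{document}
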